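\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{{\varepsilon}}
\newcommand\av[1]{\overline{#1}}

\begin{document}

\title[A short proof of average decay]{A short proof of average decay for a one-dimensional nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindblad and Tao proved that for the defocusing equation $-u_{tt}+u_{xx}=|u|^{p-1}u$ on the line, with $p>1$, the mean of $\|u(t)\|_{L^\infty_x(\R)}$ over a time interval of length $2T$ tends to zero as $T\to\infty$, uniformly over all such intervals and all solutions of bounded energy. We give a direct proof, which also yields the rate $O(T^{-1/(6p+10)})$. The proof consists of averaging the conservation laws in space, completing a square, and integrating by parts twice.
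\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. This note concerns real-valued solutions of the defocusing wave equation
\begin{equation}\label{nlw}
-u_{tt}+u_{xx}=|u|^{p-1}u
\end{equation}
that have \emph{finite energy}, by which we mean $u\in C(\R;H^1_x(\R))\cap C^1(\R;L^2_x(\R))$. It is classical that all data in $H^1_x\times L^2_x$ launch such a solution. Write $V:=\frac1{p+1}|u|^{p+1}$ for the potential energy density, and
$$
\T_{00}:=\tfrac12u_t^2+\tfrac12u_x^2+V,\qquad
\T_{01}:=u_tu_x,\qquad
\T_{11}:=\tfrac12u_t^2+\tfrac12u_x^2-V
$$
for the components of the stress-energy tensor. Multiplying \eqref{nlw} by $u_t$, $u_x$ and $u$ in turn gives\footnote{These identities hold in the sense of distributions. Indeed, a mollification $u^\eps$ of $u$ in the $x$ variable is $C^2$, and solves \eqref{nlw} up to an error that tends to zero in $L^2_x$, locally uniformly in $t$. Multiply by $u^\eps_t$, $u^\eps_x$ or $u^\eps$, and let $\eps\to0$.}
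\begin{align}
\partial_t\T_{00}&=\partial_x\T_{01},\label{energy}\\
\partial_t\T_{01}&=\partial_x\T_{11},\label{momentum}\\
\partial_t(uu_t)-\partial_x(uu_x)&=N:=u_t^2-u_x^2-(p+1)V.\label{virial}
\end{align}
In particular the energy $E[u]:=\int_\R\T_{00}(t,x)\,dx$ does not depend on $t$.

Free waves on the line do not decay. Lindblad and Tao \cite{LT} showed that solutions of \eqref{nlw} do decay on average: if $E[u]\le E$, then
\begin{equation}\label{lt}
\frac1{2T}\int_{t_0-T}^{t_0+T}\|u(t)\|_{L^\infty_x(\R)}\,dt\le c_{E,p}(T)
\end{equation}
for every $t_0\in\R$ and $T>0$, where the function $c_{E,p}$ is determined by $E$ and $p$ and vanishes at infinity. They first bound the potential energy in a parallelogram, treating spacelike, nearly lightlike and timelike slopes separately. Assuming that \eqref{lt} fails, they then extract by a combinatorial induction a Lipschitz curve near which the solution concentrates, and fit a piece of this curve into a parallelogram by means of a quantitative Rademacher theorem. As they point out, any explicit rate obtained in this way would be extremely slow.

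Wei and Yang \cite{WY} later proved, using a Morawetz estimate in a light cone, that $\|u(t)\|_{L^\infty_x(\R)}\to0$ for each finite energy solution, with a polynomial rate if $\int_\R(1+|x|)\T_{00}(0,x)\,dx$ is finite. This gives a second proof of average decay for an individual solution. Their argument uses the smallness of the initial energy outside a large interval, whose length is not controlled by $E$, and so it does not give the uniformity in \eqref{lt}. Note that, by time translation invariance, decay that is uniform over solutions of bounded energy cannot hold pointwise in time.

Our purpose is to give a short proof of \eqref{lt}, in the following stronger form.

\begin{theorem}[Average decay at a polynomial rate]\label{main}
Let $p>1$ and $E>0$. There is a constant $C_{E,p}$ such that every finite energy solution of \eqref{nlw} with $E[u]\le E$ satisfies
$$
\frac1{2T}\int_{t_0-T}^{t_0+T}\|u(t)\|_{L^\infty_x(\R)}\,dt\le C_{E,p}\,T^{-\frac1{6p+10}}
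$$
for every $t_0\in\R$ and $T>0$. In particular, the left-hand side tends to zero as $T\to\infty$, uniformly in $t_0$ and $u$.
\end{theorem}

We know of no earlier polynomial bound that depends only on the energy. The theorem does not contain the pointwise-in-time results of \cite{WY}.

From \cite{LT} we borrow the use of \eqref{virial} together with the algebraic identity \eqref{square} below, which involves a free velocity parameter. That velocity is a constant in \cite{LT}, and is in effect $x/(t+1)$ in \cite{WY}. We take it to be the velocity at which the solution transports its own energy, after averaging in space at a large scale. It then follows any concentration of energy automatically, so there is no curve to find or to straighten. The proof needs no decomposition of spacetime, no flux estimates on light rays, and no finite speed of propagation.

This choice of velocity produces the determinant of the averaged stress-energy tensor, whose integral is controlled by the well-known computation \eqref{det}. That computation underlies Bony's functional in kinetic theory \cite{Bony}, the one-dimensional versions \cite{CGT,PV} of the interaction Morawetz estimate of \cite{CKSTT}, and the div-curl lemma of Wang and Zhou \cite{WZ}. Serre \cite[Section 4.1]{Serre} discusses the determinant for linear waves. For nonlinear waves, related quadratic functionals were used for other purposes by Shen \cite{Shen} for \eqref{nlw}, and by Dodson \cite{Dodson} in three dimensions. Passing to a frame in which the localised momentum vanishes has a Galilean analogue in the work of Dodson and Murphy \cite{DM}. The obstacle in our problem is that
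$$\T_{00}\T_{11}-\T_{01}^2=\tfrac14(u_t^2-u_x^2)^2-V^2$$
contains the potential energy with the wrong sign. Our main observation, inequality \eqref{key}, is that this sign can be reversed at the cost of an error that the averaging makes small.

\section{Energy estimates}

Let $u$ be as in Theorem \ref{main}. We may assume that $E[u]>0$, since otherwise $u=0$. Constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $E$ and $p$. Put
$$\alpha:=\frac12+\frac1{p+1}<1.$$
Given a scale $R\ge1$, define the spatial average
$$
\av f(t,x):=\int_\R K(x-y)f(t,y)\,dy,\qquad K(x):=\frac1{2R}e^{-|x|/R}.
$$
The kernel $K$ is positive, has integral one, and satisfies $|K'|=K/R$ away from the origin. By \eqref{energy} and \eqref{momentum}, the averages $\rho:=\av{\T_{00}}$, $j:=\av{\T_{01}}$ and $\sigma:=\av{\T_{11}}$ obey
\begin{equation}\label{averaged}
\rho_t=j_x,\qquad j_t=\sigma_x,\qquad 0<\rho\le\frac E{2R},\qquad\int_\R\rho\,dx\le E.
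\end{equation}
We introduce the \emph{velocity} $v$ and the \emph{weight} $w$ by
$$
v:=-\frac j\rho,\qquad w:=(1-v^2)\rho=\rho-\frac{j^2}\rho.
$$

The calculus below is classical. Each density in \eqref{energy}--\eqref{virial} lies in $C(\R;L^1_x)$, so its average and the $x$-derivative of its average lie in $C(\R;L^1_x\cap C_0)$, where $C_0$ is the space of continuous functions of $x$ vanishing at infinity. By \eqref{energy}--\eqref{virial}, the same is then true of the $t$-derivatives of $\rho$, $j$ and $\av{uu_t}$. In particular $w$ is $C^1$.

\begin{lemma}[Pointwise bounds]\label{bounds}
Everywhere in $\R\times\R$ we have
\begin{gather}
\av V\le w\le\rho,\label{size}\\
|w_t|+|w_x|\lesssim\rho/R,\label{slow}\\
|\av{uu_t}|+|\av{uu_x}|\lesssim R^{-\alpha}.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Averaging $|\T_{01}|+V\le\T_{00}$ gives $|j|+\av V\le\rho$. Hence $|v|\le1$ and $\rho\ge w\ge\rho-|j|\ge\av V$, which is \eqref{size}.

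Since $|K'|=K/R$ and $|\T_{01}|,|\T_{11}|\le\T_{00}$, each of $\rho_x$, $j_x=\rho_t$ and $\sigma_x=j_t$ is at most $\rho/R$ in absolute value. For either derivative $\partial$ we have $\partial w=(1+v^2)\partial\rho+2v\,\partial j$, and \eqref{slow} follows.

Finally, $|u|\lesssim\T_{00}^{1/(p+1)}$ and $|u_t|+|u_x|\lesssim\T_{00}^{1/2}$, so that $|uu_t|+|uu_x|\lesssim\T_{00}^\alpha$. By Jensen's inequality and \eqref{averaged}, the average of $\T_{00}^\alpha$ is at most $\rho^\alpha\lesssim R^{-\alpha}$. This gives \eqref{small}.
\end{proof}

\begin{proposition}[Spacetime bound for the averaged potential energy]\label{interaction}
If $R\ge1$ and $I=[a,b]$ is a time interval, then
$$
\int_I\int_\R(\av V)^2\,dx\,dt\lesssim1+\frac{|I|}{R^{1+\alpha}}.
$$
\end{proposition}

\begin{remark}
The trivial bound from \eqref{averaged} is $O(|I|/R)$. This is also what a persistent bump of unit height and width would contribute, whatever path it followed. The extra factor $R^{-\alpha}$ thus excludes all paths at once.
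\end{remark}

\begin{proof}
For every real number $c$,
\begin{equation}\label{square}
\T_{11}+2c\,\T_{01}+c^2\,\T_{00}=(cu_t+u_x)^2+\frac{1-c^2}2\bigl(N+(p-1)V\bigr),
\end{equation}
because both sides equal $\frac{1+c^2}2(u_t^2+u_x^2)+2cu_tu_x-(1-c^2)V$. Fix $(t,x)$. Apply \eqref{square} at all points $(t,y)$ with the same number $c=v(t,x)$, drop the square, and integrate against $K(x-y)\,dy$. The result is
$$
\sigma-\frac{j^2}\rho\ge\frac{1-v^2}2\bigl(\av N+(p-1)\av V\bigr).
$$
Multiplying by $2\rho$ and using $w\ge\av V\ge0$, we arrive at
\begin{equation}\label{key}
(p-1)(\av V)^2\le2(\rho\sigma-j^2)-w\av N.
\end{equation}
It remains to integrate the two terms on the right over $I\times\R$.

For the first, let $W(t,x):=\int_{-\infty}^x\rho(t,y)\,dy$. By \eqref{averaged} we have $0\le W\le E$, $W_x=\rho$ and $W_t=j$, and hence
\begin{equation}\label{det}
\rho\sigma-j^2=\partial_x(W\sigma)-\partial_t(Wj).
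\end{equation}
As $\int_\R|j|\,dx\le E$, it follows that
$$
\int_I\int_\R(\rho\sigma-j^2)\,dx\,dt=-\Bigl[\int_\R Wj\,dx\Bigr]_{t=a}^{t=b}\le2E^2.
$$

For the second, \eqref{virial} gives $\av N=\partial_t\av{uu_t}-\partial_x\av{uu_x}$, so
\begin{align*}
\int_I\int_\R w\av N\,dx\,dt
&=\Bigl[\int_\R w\,\av{uu_t}\,dx\Bigr]_{t=a}^{t=b}
-\int_I\int_\R\bigl(w_t\,\av{uu_t}-w_x\,\av{uu_x}\bigr)\,dx\,dt\\
&=O(R^{-\alpha})+O(|I|R^{-1-\alpha}),
\end{align*}
by Lemma \ref{bounds} and $\int_\R\rho\,dx\le E$. Since $p>1$ and $R\ge1$, the proposition now follows from \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We pass from $\av V$ back to $u$ one time slice at a time.

\begin{lemma}[Fixed-time bound]\label{fixed}
For all $t\in\R$ and $R\ge1$, we have $\|u(t)\|_{L^\infty_x(\R)}\lesssim1$ and
$$
\|u(t)\|_{L^\infty_x(\R)}^{2(p+3)}\lesssim R\int_\R\av V(t,x)^2\,dx.
$$
\end{lemma}

\begin{proof}
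Take any $x_0\in\R$, and put $\lambda:=|u(t,x_0)|$ and $J:=[x_0,x_0+\lambda^2/(8E)]$. Since $\int_\R u_x^2\,dx\le2E$, the Cauchy--Schwarz inequality gives $|u(t,y)-u(t,x_0)|\le\lambda/2$ for $y\in J$. Therefore
$$
\lambda^{p+3}\lesssim\int_JV(t,y)\,dy\le E.
$$
This shows that $\lambda\lesssim1$, and so $|J|\lesssim1\le R$. If $|x-x_0|\le R$, we thus have $K(x-y)\gtrsim1/R$ for all $y\in J$, whence $\av V(t,x)\gtrsim\lambda^{p+3}/R$. Square this, integrate over $|x-x_0|\le R$, and take the supremum over $x_0$.
\end{proof}

For $T\le1$, Theorem \ref{main} follows from the first bound in the lemma. For $T>1$, the second bound and Proposition \ref{interaction} give
$$
\frac1{2T}\int_{t_0-T}^{t_0+T}\|u(t)\|_{L^\infty_x(\R)}^{2(p+3)}\,dt\lesssim\frac RT+R^{-\alpha}
$$
for every $R\ge1$. Choose $R:=T^{1/(1+\alpha)}$, so that both terms on the right equal
$$T^{-\frac\alpha{1+\alpha}}=T^{-\frac{p+3}{3p+5}}.$$
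By H\"older's inequality,
$$
\frac1{2T}\int_{t_0-T}^{t_0+T}\|u(t)\|_{L^\infty_x(\R)}\,dt
\lesssim\Bigl(T^{-\frac{p+3}{3p+5}}\Bigr)^{\frac1{2(p+3)}}=T^{-\frac1{6p+10}},
$$
and Theorem \ref{main} is proved. \qed

\begin{remark}
We do not claim that the exponent $\frac1{6p+10}$ is sharp, but no exponent larger than $\frac1{p+1}$ is possible. For $T\ge1$ put $\eps:=\kappa T^{-1/(p+1)}$. Take $u_t(0)=0$, and let $u(0)$ equal $\eps$ on $[-T,T]$, vanish outside $[-T-1,T+1]$, and be linear in between. Then $E[u]\le E$ if $\kappa>0$ is small in terms of $E$ and $p$. By finite speed of propagation, $u(t,0)=\eps h(\eps^{(p-1)/2}t)$ for $|t|\le T$, where $h$ is the periodic solution of $h''=-|h|^{p-1}h$ with $h(0)=1$ and $h'(0)=0$. The mean of $|u(t,0)|$ over $[-T,T]$ is therefore $\gtrsim T^{-1/(p+1)}$.
\end{remark}

\end{document}
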